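\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title[A short proof of convergence to the Wiener spiral]{High-Dimensional Random Walks and the Wiener Spiral:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kabluchko and Marynych showed that the rescaled path of a random walk with $n$ steps in $\R^d$ converges in probability to the Wiener spiral as $n,d\to\infty$. We give a short proof under the same assumptions. The deviations of the squared distances from their means are all conditional expectations of one random variable, so Doob's inequality, used once backward and once forward in time, bounds them all at once. This gives Gromov--Hausdorff convergence, with an explicit error bound and without any approximation on a grid. A polar decomposition then gives convergence in the Hausdorff distance up to isometry.
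\end{abstract}

\maketitle

\section{Introduction}

This note concerns the shape of a random walk $S_k=X_1+\dots+X_k$, $0\le k\le n$, in $\R^d$ when $n$ and $d$ are both large. Take, for instance, the simple random walk on $\Z^d$. Two given steps are orthogonal with probability $1-1/d$, so Pythagoras' theorem suggests that $\|S_j-S_i\|^2$ is close to $j-i$. Kabluchko and Marynych~\cite{KM} proved that, for a wide class of walks, the error is of smaller order than $n$ uniformly in $i\le j$, whatever the relative size of $n$ and $d$. The rescaled path therefore has a deterministic limit.

This limit is Kolmogorov's \emph{Wiener spiral}~\cite{Kol}, the curve $t\mapsto\ind_{[0,t]}$ in $L^2[0,1]$. We carry it to $\ell^2$ by a fixed linear isometry and denote the image by $\W=\{w_t:t\in[0,1]\}$. Thus $w_0=0$, $\|w_t-w_s\|^2=|t-s|$, and increments of $w$ over non-overlapping intervals are orthogonal. We regard $\R^d$ as the span of the first $d$ standard basis vectors $e_1,\dots,e_d$ of $\ell^2$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to these spaces, and $\|Z\|_{L^2}=(\E Z^2)^{1/2}$ for a real random variable $Z$.

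The difficulty in the theorem is the uniformity in two time parameters. In~\cite{KM} it is reached in stages. A weak law of large numbers for triangular arrays, a Dini-type argument and a martingale estimate first settle the case $i=0$. The general case is then approximated on a grid, the oscillations between grid points are estimated, and a double limit is taken. Our proof replaces this scheme by one observation: for independent centered steps with $\E\|X_k\|^2=1$,
\begin{equation}\label{eq:idea}
\|S_j-S_i\|^2-(j-i)=\E\bigl[\,\|S_n\|^2-n\bigm|X_{i+1},\dots,X_j\bigr].
\end{equation}
The maximum of the left-hand side over all $i\le j$ is thus a maximal function of a single random variable. After a truncation, Doob's inequality bounds it in terms of the variance of that variable.

The results are stated in Section~\ref{sec:results}, and earlier work is discussed in Remark~\ref{rem:biblio}. Sections~\ref{subsec:uniform} and~\ref{subsec:proofGH} contain the whole proof of Gromov--Hausdorff convergence, and Section~\ref{subsec:proofH} treats the Hausdorff distance up to isometry. The two textbook facts that we quote are stated in Appendix~\ref{app}. No result of~\cite{KM} is used.

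\section{Convergence to the Wiener spiral}\label{sec:results}

\subsection{Gromov--Hausdorff convergence}

For each $d\in\N$, let $X_1^{(d)},X_2^{(d)},\dots$ be independent copies of a random vector $X^{(d)}=(\xi^{(d)}_1,\dots,\xi^{(d)}_d)$ in $\R^d$. Put $S_0^{(d)}=0$ and $S_k^{(d)}=X_1^{(d)}+\dots+X_k^{(d)}$. The assumptions are those of~\cite{KM}:
\begin{itemize}
\item[(a)] $\E X^{(d)}=0$ and $\E\|X^{(d)}\|^2=1$ for all $d$;
\item[(b)] $\E[\xi_p^{(d)}\xi_q^{(d)}]=0$ for all $d$ and all $p\ne q$;
\item[(c)] $\tau(A):=\sup_{d}\E\bigl[\|X^{(d)}\|^2\ind_{\{\|X^{(d)}\|^2>A\}}\bigr]\to0$ as $A\to\infty$;
\item[(d)] $v_d:=\max_{1\le p\le d}\E(\xi_p^{(d)})^2\to0$ as $d\to\infty$.
\end{itemize}
Throughout, $n=n(d)$ is any sequence of positive integers tending to infinity, and
$$
\M_d:=\bigl\{S_k^{(d)}/\sqrt n:0\le k\le n\bigr\}
$$
carries the Euclidean metric. We write $d_H$ for the Hausdorff distance. The Gromov--Hausdorff distance $d_{GH}$ of two compact metric spaces is the infimum of $d_H$ over their isometric copies in a common metric space. The main theorem is~\cite[Theorem~2.4]{KM}.

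\begin{theorem}\label{theo:GH}
Under (a)--(d), for every $\eps>0$,
$$
\lim_{d\to\infty}\mathbb P[d_{GH}(\M_d,\W)>\eps]=0 .
$$
\end{theorem}

The proof, given in Sections~\ref{subsec:uniform} and~\ref{subsec:proofGH}, shows that for all $d$, $n$ and $A>0$,
\begin{equation}\label{eq:rate}
\E\, d_{GH}(\M_d,\W)^2\le\sqrt{2v_d}+\sqrt{\frac An}+\frac{\tau(A)}2+\frac1{4n}.
\end{equation}

\subsection{Hausdorff distance up to isometry}

For compact sets $K,L\subset\ell^2$, let $d_\sim(K,L)$ be the infimum of $d_H(K',L')$ over all $K',L'\subset\ell^2$ isometric to $K$ and $L$, respectively. Clearly $d_{GH}\le d_\sim$. The next statement is~\cite[Theorem~2.14]{KM}.

\begin{theorem}\label{theo:H}
Under (a)--(d), $d_\sim(\M_d,\W)\to0$ in probability as $d\to\infty$.
\end{theorem}

We also recover~\cite[Corollary~2.5 and Theorem~2.15]{KM}. Let $\M_d^{\mathrm{cont}}$ be the polygonal line through the points $S_k^{(d)}/\sqrt n$, $0\le k\le n$, taken in this order.

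\begin{cor}\label{cor:hull}
Under (a)--(d), both $d_\sim(\M_d^{\mathrm{cont}},\W)$ and $d_\sim(\conv\M_d,\overline{\conv}\,\W)$ tend to $0$ in probability as $d\to\infty$.
\end{cor}

\begin{rem}[Bibliographic comments]\label{rem:biblio}
The splitting of a squared norm into diagonal and off-diagonal sums, and the second moment of the latter, are taken from~\cite{KM}. The grid scheme of that paper was extended to bridges and to $\ell_p$-metrics by Jin~\cite{JinBridge,JinLp}, and to multiple sums by Jin, Marynych and Molchanov~\cite{JMM}. Heavy-tailed steps are treated in~\cite{KMR}.

The works closest to our argument are~\cite{JinBridge} and~\cite{JMM}. The first applies Doob's inequality to forward and to reverse martingales, separately and within the cells of a grid. The second applies Cairoli's inequality~\cite{Cai} to sums over rectangles anchored at the origin of $\N_0^m$. For $m=1$ this is the case $i=0$ above, and a grid is again used for general pairs of points. The paper~\cite{JMM} also treats set-indexed sums, by bracketing and entropy bounds for $U$-processes. Off-diagonal sums over intervals appear in change-point analysis as well~\cite{WZVS}.

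Lemma~\ref{lem:max} below is a case of Cairoli's inequality, and its proof is the classical one. What we add is its application through~\eqref{eq:idea}, with the two \emph{endpoints of an interval} as the two parameters. Lemma~\ref{lem:polar} adapts to the spiral the square roots of Gram matrices used in~\cite[Theorem~2.12]{KM}. That theorem is a qualitative statement about arbitrary compact subsets of $\ell^2$, which we neither need nor reprove. For related estimates in finite dimension, see~\cite{AJP,Mem}.
\end{rem}

\section{Proofs: Convergence to the Wiener spiral}

We drop the superscript $(d)$. For $0\le i\le j\le n$, let $\cF_{i,j}$ be the $\sigma$-algebra generated by $X_{i+1},\dots,X_j$; it is trivial if $i=j$.

\subsection{A uniform bound for the distances}\label{subsec:uniform}

\begin{lemma}\label{lem:max}
For every square-integrable random variable $F$,
$$
\Bigl\|\max_{0\le i\le j\le n}\bigl|\E[F\mid\cF_{i,j}]\bigr|\Bigr\|_{L^2}\le4\|F\|_{L^2}.
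$$
\end{lemma}

\begin{proof}
Put $F_i=\E[F\mid\cF_{i,n}]$ and $G=\max_{0\le i\le n}|F_i|$. Doob's inequality~\eqref{eq:doob} for $\cF_{n,n}\subset\dots\subset\cF_{0,n}$ gives $\|G\|_{L^2}\le2\|F\|_{L^2}$. Since $F_i$ is a function of $X_{i+1},\dots,X_n$ and the steps are independent, conditioning $F_i$ on $\cF_{i,j}$ or on $\cF_{0,j}$ has the same effect: it integrates out $X_{j+1},\dots,X_n$. Hence
$$
\bigl|\E[F\mid\cF_{i,j}]\bigr|=\bigl|\E[F_i\mid\cF_{0,j}]\bigr|\le\E[G\mid\cF_{0,j}].
$$
The right-hand side does not depend on $i$. By~\eqref{eq:doob} for $\cF_{0,0}\subset\dots\subset\cF_{0,n}$, its maximum over $j$ has $L^2$-norm at most $2\|G\|_{L^2}$.
\end{proof}

\begin{prop}\label{prop:main}
Let
$$
\Delta_d:=\frac1n\max_{0\le i\le j\le n}\bigl|\|S_j-S_i\|^2-(j-i)\bigr|.
$$
Under (a) and (b), for every $A>0$,
$$
\E\Delta_d\le4\sqrt{2v_d}+4\sqrt{A/n}+2\tau(A).
$$
\end{prop}

\begin{proof}
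Write $\|X_k\|^2=B_k+R_k$, where $B_k=\|X_k\|^2\ind_{\{\|X_k\|^2\le A\}}$, and put
$$
F:=2\sum_{1\le k<l\le n}\langle X_k,X_l\rangle+\sum_{k=1}^n(B_k-\E B_k).
$$
The steps are independent and centered, so conditioning on $\cF_{i,j}$ keeps the terms of $F$ whose indices all lie in $\{i+1,\dots,j\}$ and annihilates the others. Expanding the square, we obtain the truncated form of~\eqref{eq:idea},
$$
\|S_j-S_i\|^2-(j-i)=\E[F\mid\cF_{i,j}]+\sum_{k=i+1}^j(R_k-\E R_k).
$$
The last sum is at most $\sum_{k=1}^n(R_k+\E R_k)$ in absolute value. Lemma~\ref{lem:max} therefore gives
\begin{equation}\label{eq:reduction}
n\,\E\Delta_d\le4\|F\|_{L^2}+2n\tau(A).
\end{equation}
It remains to bound $\|F\|_{L^2}$. By (a) and (b),
$$
\E\langle X_1,X_2\rangle^2=\sum_{p,q}(\E[\xi_p\xi_q])^2=\sum_p(\E\xi_p^2)^2\le v_d,
\qquad
\E B_1^2\le A\,\E B_1\le A.
$$
The variables $\langle X_k,X_l\rangle$, $k<l$, are orthogonal in $L^2$, because in the product of two different ones some step occurs exactly once. The $B_k$ are independent. Hence $\|F\|_{L^2}\le n\sqrt{2v_d}+\sqrt{nA}$, and the claim follows from~\eqref{eq:reduction}.
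\end{proof}

\subsection{Proof of Theorem~\ref{theo:GH}}\label{subsec:proofGH}

Put $x_t=S_{\lfloor nt\rfloor}/\sqrt n$ and $\delta_d=\Delta_d+1/n$. Then $\M_d=\{x_t:t\in[0,1]\}$ and
\begin{equation}\label{eq:distortion}
\bigl|\|x_t-x_s\|^2-\|w_t-w_s\|^2\bigr|\le\delta_d,\qquad s,t\in[0,1].
\end{equation}
Since $|a-b|^2\le|a^2-b^2|$ for $a,b\ge0$, the bound~\eqref{eq:corr} yields $d_{GH}(\M_d,\W)\le\frac12\sqrt{\delta_d}$. Together with Proposition~\ref{prop:main}, this proves~\eqref{eq:rate}. Taking $A=\sqrt n$ in the proposition and using (c) and (d), we get $\E\delta_d\to0$. Markov's inequality finishes the proof. \qed

\subsection{Proofs of Theorem~\ref{theo:H} and Corollary~\ref{cor:hull}}\label{subsec:proofH}

No further probability is needed. The following lemma shows that a curve satisfying~\eqref{eq:distortion} is uniformly close to a rotated copy of the spiral.

\begin{lemma}\label{lem:polar}
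Let $0<\delta\le1$, and let $x:[0,1]\to\ell^2$ satisfy $x_0=0$ and
$\bigl|\|x_t-x_s\|^2-|t-s|\bigr|\le\delta$ for all $s,t\in[0,1]$. Then there is an orthogonal transformation $O$ of $\ell^2$ such that $\|x_t-Ow_t\|\le7\delta^{1/3}$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Let $m=\lceil\delta^{-2/3}\rceil$ and define linear maps $V,W:\R^m\to\ell^2$ by
$$
Ve_r=\sqrt m\,(x_{r/m}-x_{(r-1)/m}),\qquad We_r=\sqrt m\,(w_{r/m}-w_{(r-1)/m}),\qquad1\le r\le m.
$$
Then $W^*W=I$. Take a polar decomposition $V=UP$, where $P=(V^*V)^{1/2}$ and $U:\R^m\to\ell^2$ is a linear isometric embedding. (On $\ker P$, let $U$ be any such embedding into the orthogonal complement of the range of $V$.) Both $(We_r)_{r\le m}$ and $(Ue_r)_{r\le m}$ are finite orthonormal systems in $\ell^2$, so $OW=U$ for some orthogonal transformation $O$.

Given $t$, put $k=\lfloor mt\rfloor$ and $z=(e_1+\dots+e_k)/\sqrt m$, so that $Vz=x_{k/m}$ and $Wz=w_{k/m}$. The identity
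$$
2\langle a-b,\,a'-b'\rangle=\|a-b'\|^2+\|b-a'\|^2-\|a-a'\|^2-\|b-b'\|^2
$$
shows that the inner product of two increments of $x$ differs by at most $2\delta$ from that of the corresponding increments of $w$. Hence each of the $m$ coordinates $\langle Ve_r,Vz\rangle-\langle We_r,Wz\rangle$ of the vector $(P^2-I)z$ is at most $2\delta\sqrt m$ in absolute value. Since $|\lambda-1|\le|\lambda^2-1|$ for each eigenvalue $\lambda\ge0$ of the symmetric matrix $P$,
$$
\|x_{k/m}-Ow_{k/m}\|=\|U(P-I)z\|\le\|(P^2-I)z\|\le2m\delta.
$$
Finally, $0\le t-k/m<1/m$ and $\delta^{-2/3}\le m\le2\delta^{-2/3}$, so the triangle inequality gives
\[
\|x_t-Ow_t\|\le\sqrt{1/m+\delta}+2m\delta+\sqrt{1/m}\le(\sqrt2+4+1)\,\delta^{1/3}\le7\delta^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:H} and Corollary~\ref{cor:hull}]
Fix an outcome with $\delta_d\le1$. By~\eqref{eq:distortion}, Lemma~\ref{lem:polar} applies to $x_t=S_{\lfloor nt\rfloor}/\sqrt n$ and gives
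$$
d_\sim(\M_d,\W)\le d_H(\M_d,O\W)\le7\delta_d^{1/3}.
$$
Since $O$ is linear, the estimate of the lemma passes to convex combinations, and so the same bound holds for $d_\sim(\conv\M_d,\overline{\conv}\,\W)$. Each segment of the polygonal line has squared length $\|X_k\|^2/n\le\delta_d$, whence $d_\sim(\M_d^{\mathrm{cont}},\W)\le8\delta_d^{1/3}$. All three claims follow, because $\delta_d\to0$ in probability by Section~\ref{subsec:proofGH}.
\end{proof}

\appendix

\section{Two standard inequalities}\label{app}

The first is Doob's $L^2$ inequality~\cite[Section~4.4]{Dur}. If $\mathcal G_0\subset\dots\subset\mathcal G_n$ are $\sigma$-algebras and $\E Z^2<\infty$, then
\begin{equation}\label{eq:doob}
\Bigl\|\max_{0\le k\le n}\bigl|\E[Z\mid\mathcal G_k]\bigr|\Bigr\|_{L^2}\le2\|Z\|_{L^2}.
\end{equation}

The second bounds the Gromov--Hausdorff distance by half the distortion of a correspondence~\cite[Theorem~7.3.25]{BBI}. If $f$ and $g$ map a set $T$ onto compact metric spaces $(E_1,\rho_1)$ and $(E_2,\rho_2)$, respectively, then
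\begin{equation}\label{eq:corr}
d_{GH}(E_1,E_2)\le\frac12\sup_{s,t\in T}\bigl|\rho_1(f(s),f(t))-\rho_2(g(s),g(t))\bigr|.
\end{equation}

\end{document}
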